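\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Grn}{(Gr_{k,n})_{\geq 0}}
\newcommand{\eps}{\varepsilon}

\title[Bridges, cubes, and the non-negative Grassmannian]{Bridges, cubes, and the totally non-negative Grassmannian}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Total positivity, Grassmannian, positroid, CW complex}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Postnikov, Speyer and Williams that the positroid cells form a CW decomposition of the totally non-negative Grassmannian $\Grn$. The proof starts from the definition of $\Grn$ and assumes nothing from the theory of total positivity. The three-term Pl\"ucker relation parameterizes the cells and controls their closures. The attaching maps are defined on cubes, by solving one monotone equation in each coordinate. The same method shows that the closure of every cell is contractible, and so has Euler characteristic $1$.
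\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A matrix with non-negative minors can be simplified step by step, by subtracting a multiple of one column from its neighbor. This observation of A.~Whitney \cite{Whitney} is one of the oldest tools in total positivity. It lies behind Lusztig's definition \cite{Lusztig} of the non-negative parts of reductive groups and of flag varieties; the latter were decomposed into cells by Rietsch \cite{Rietsch1}. For the Grassmannian, Postnikov \cite{Postnikov} described the cells concretely: two points of $\Grn$ share a cell when the same Pl\"ucker coordinates vanish at both.

Postnikov, Speyer and Williams \cite{PSW} proved that these cells form a CW complex, and deduced that their closures have Euler characteristic $1$. They parameterize a cell by a planar graph, use Talaska's formula \cite{Talaska} to see that the coefficients of the parameterization are positive, and extend it to the non-negative part of a toric variety, which the moment map identifies with a polytope. Rietsch and Williams carried this construction over to all flag varieties \cite{RW1}, and then showed by discrete Morse theory that the closures are contractible \cite{RW2}. To our knowledge the toric argument has remained the shortest route to the CW structure. The complex is now known to be regular, by work of Galashin, Karp and Lam \cite{GKL} and of Bao and He \cite{BH}, but those proofs are much longer and use the generalized Poincar\'e conjecture. The recent identification of $\Grn$ with a polyhedral model \cite{CEH} depends in turn on regularity.

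In this paper we prove both results of \cite{PSW} just mentioned by elementary inductions. There are two main points. First, a finite set of monomials on $\R_{>0}^d$ can be made continuous on a closed cube by treating one variable at a time, as in Fourier--Motzkin elimination. This takes the place of the toric variety. Second, if the parameter in Whitney's column operation tends to infinity, then every limit point has a loop or a coloop. This reduces questions about the closure of a cell to smaller cells. Table~\ref{inputs} lists the results on which \cite{PSW} relies, together with the arguments that replace them.

\begin{table}[h]
\begin{tabular}{|p{6.1cm}|p{5.4cm}|}
\hline
{\bf Quoted in \cite{PSW}} & {\bf Used here instead}\\
\hline
Parameterization by planar graphs \cite{Postnikov} and the flow formula \cite{Talaska} & One three-term relation (Lemmas \ref{pairs} and \ref{exists})\\
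\hline
Toric varieties and the moment map & One monotone equation (Lemma \ref{cube})\\
\hline
Closure relations \cite{Postnikov,Rietsch2} & The bound \eqref{bound} and Lemma \ref{minors}\\
\hline
Shellability of the poset of cells \cite{Williams} & The same bound and lemma\\
\hline
\end{tabular}
\medskip
\caption{The ingredients of the two proofs}
\label{inputs}
\end{table}

Several ideas are borrowed. That positive coefficients are what allows a parameterization to be compactified is the insight of \cite{PSW}. Our parameterizations are the bridge parameterizations of \cite{ABCGPT} and \cite[Section 7]{Lam}, and our pairing of cells corresponds to multiplying a bounded affine permutation \cite{KLS} by a simple reflection. We derive both without graphs or permutations. Deletion and contraction are studied for positroids in \cite{ARW} and for positroid varieties in \cite{Fluegemann}. Another approach to closures of images of monomial maps, also based on monotonicity, appears in \cite{BGV}. We use no theorem from these papers. We do not address regularity, other flag varieties, or the combinatorics of the matching polytopes of \cite{PSW}.

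Section~\ref{Bridges} parameterizes the cells, and Section~\ref{Cubes} extends the parameterizations to closed cubes. In Section~\ref{Closures} we show that the boundary of a cell consists of cells of lower dimension. Section~\ref{CW} deduces the main theorem and computes the Euler characteristics.

\section{The totally non-negative Grassmannian and bridges}\label{Bridges}

A point of the real Grassmannian $Gr_{k,n}$ is represented by a matrix whose columns $v_1,\dots,v_n$ span $\R^k$. The maximal minors $p_I$, indexed by the $k$-element subsets $I$ of $[n]=\{1,\dots,n\}$, form its {\it Pl\"ucker vector} $p$, which is defined up to a scalar and determines the point. We write unions of indices by juxtaposition. For $a<b<c<d$ and a $(k-2)$-element set $S$ containing none of them, we have the three-term relation
\begin{equation}\label{three}
p_{acS}\,p_{bdS}=p_{abS}\,p_{cdS}+p_{adS}\,p_{bcS}.
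\end{equation}

\begin{definition}
The space $\Grn$ consists of the points having a Pl\"ucker vector $p$ with all $p_I\geq0$; we denote such a point by $p$ as well. The sets $I$ with $p_I>0$ are the {\it bases} of $p$. A {\it cell} is a nonempty set consisting of all points of $\Grn$ with a given collection of bases. An index is a {\it loop} of a point, or of its cell, if it lies in no basis, and a {\it coloop} if it lies in every basis.
\end{definition}

The word ``cell'' will be justified by Proposition~\ref{param}. Put $|p|=\sum_I p_I$. The map $p\mapsto p/|p|$ identifies $\Grn$ with a compact subset of a simplex.

We will use two operations which merely relabel Pl\"ucker coordinates, and so respect cells and their closures.
\begin{itemize}
\item {\it Rotation.} Passing to the columns $v_2,\dots,v_n,(-1)^{k-1}v_1$ shifts all indices cyclically.
\item {\it Erasing a loop or coloop.} The points with loop $j$ form a closed subset, which is identified with $(Gr_{k,n-1})_{\geq0}$ by dropping the zero column $v_j$. The points with coloop $j$ form a closed subset identified with $(Gr_{k-1,n-1})_{\geq0}$: drop $v_j$, regard the other columns as vectors in the hyperplane they span, and negate those to the left of $j$.
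\end{itemize}
Every induction on cells below is on the {\it size} of the cell, by which we mean $n$ plus the number of bases. The case $n\leq1$ is always trivial.

For $1\leq i<n$, define a linear operator $E_i$ by
\[
(E_ip)_{J\cup\{i+1\}}=p_{J\cup\{i\}}\qquad\text{for } J\subseteq[n]\setminus\{i,i+1\},\ |J|=k-1,
\]
all other coordinates of $E_ip$ being zero. Then $E_i^2=0$, and adding $tv_i$ to $v_{i+1}$ acts on Pl\"ucker vectors by
\[
x_i(t)=1+tE_i .
\]
For $t>0$ this operation preserves $\Grn$ and is known as {\it adding a bridge}. There is a basis containing $i$ but not $i+1$ exactly when $v_i\neq0$ and the columns other than $v_{i+1}$ span $\R^k$. Hence
\begin{equation}\label{fixed}
E_ip=0\iff i\text{ is a loop of $p$, or $i+1$ is a coloop of $p$.}
\end{equation}

\begin{lemma}\label{pairs}
Let $C$ be a cell on which $E_i\neq0$. There are distinct cells $C^-$ and $C^+$, one of which is $C$, such that $(q,t)\mapsto x_i(t)q$ is a homeomorphism $C^-\times\R_{>0}\to C^+$.
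\end{lemma}

\begin{proof}
Rotate so that $i=1$, and let $p\in C$. Let $\mathcal B$ be the collection of $(k-1)$-element sets $J\subseteq\{3,\dots,n\}$ with $p_{1J}+p_{2J}>0$. It is nonempty and depends only on $C$. Its members index the bases of $\R^k/\langle v_1+v_2\rangle$ among $v_3,\dots,v_n$. Let $J_0$ be the lexicographically first member, and put
\[
r(J)=p_{2J}/p_{1J}\in[0,\infty]\qquad(J\in\mathcal B).
\]
We claim that {\it $r$ is minimized at $J_0$, and the set of all its minimizers depends only on $C$}.

Given $J\neq J_0$ in $\mathcal B$, let $a$ be the least index at which the two sets differ. Then $a$ and all smaller elements of $J$ lie in $J_0$, so the expansion of $v_a$ in the basis $J$ of the quotient involves some $v_b$ with $b>a$. Thus $J=bS$ with $aS\in\mathcal B$. By \eqref{three},
\[
p_{1aS}\,p_{2bS}-p_{1bS}\,p_{2aS}=p_{12S}\,p_{abS}\geq0 .
\]
So $r(aS)\leq r(bS)$, with equality exactly when $p_{12S}\,p_{abS}=0$, a condition that depends only on $C$. Repeating this step leads from $J$ to $J_0$ along a chain in $\mathcal B$ which serves for all $p\in C$. The claim follows.

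Put $\tau(p)=\min r=r(J_0)$, which is finite because $E_1p\neq0$. On each cell where $E_1\neq0$, the function $\tau$ is a ratio of two fixed coordinates, so it is continuous, and either zero throughout or positive throughout. The operator $x_1(t)$ changes only the coordinates $p_{2J}$, and adds $t$ to every $r(J)$. Therefore $p^-=x_1(-\tau(p))p$ is non-negative, and its bases are those of $p$ other than the sets $2J$ with $J$ a minimizer. By the claim, the points $p^-$ for $p\in C$ lie in a single cell $C^-$, and $\tau=0$ there.

The points $q+tE_1q$ with $q\in C^-$ and $t>0$ also lie in a single cell $C^+$, since there is no cancellation. Apply the previous paragraph to $C^+$. The map $p\mapsto(p^-,\tau(p))$ sends $x_1(t)q$ to $(q,t)$, so it takes all of $C^+$ into $C^-\times\R_{>0}$, and it is the required continuous inverse. Finally, $C=C^-$ if $\tau=0$ on $C$, and $C=C^+$ otherwise.
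\end{proof}

\begin{lemma}\label{exists}
Let $n\geq2$, and let $C$ be a cell without loops or coloops. Then $C=C^+$ for some $i<n$, and the corresponding cell $C^-$ has smaller size than $C$.
\end{lemma}

\begin{proof}
Take $p\in C$, and let $i$ be the largest index such that $v_i$ lies in the span of $v_{i+1},\dots,v_n$. It exists since $1$ is not a coloop, and $i<n$ since $n$ is not a loop. By \eqref{fixed}, Lemma~\ref{pairs} applies. We use the notation of its proof without rotating, so that $J_0$ is lexicographically first for the order $i+2,\dots,n,1,\dots,i-1$.

The vectors $v_{i+1},\dots,v_n$ are independent, so they extend to a basis, which must omit $v_i$. Thus some member of $\mathcal B$ contains the initial segment $\{i+2,\dots,n\}$, and hence $J_0$ does too. The span of the columns in $J_0\cup\{i+1\}$ then contains $v_i$, and so equals $\R^k$ because $J_0\in\mathcal B$. This says that $\tau(p)>0$, so $C=C^+$. The bases of $C^-$ form a proper subset of those of $C^+$.
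\end{proof}

\begin{proposition}\label{param}
For each cell $C$ there are $d\geq0$ and a homeomorphism $\R_{>0}^d\to C$, $t\mapsto p(t)$, whose coordinates $p_I(t)$ are polynomials with non-negative coefficients.
\end{proposition}

\begin{proof}
If $C$ has a loop or coloop, erase it and use induction. Otherwise choose $i$ by Lemma~\ref{exists}, and apply $1+t_dE_i$ to a parameterization of $C^-$ by $t_1,\dots,t_{d-1}$.
\end{proof}

\section{Monomials and cubes}\label{Cubes}

By a {\it monomial} we mean a function $t^m=t_1^{m_1}\cdots t_d^{m_d}$ on $\R_{>0}^d$, with real exponents.

\begin{lemma}\label{cube}
For every finite set $F$ of monomials there is a homeomorphism $h:(0,1)^d\to\R_{>0}^d$ such that, for each $f\in F$, the function $f\circ h$ extends to a continuous map $[0,1]^d\to[0,\infty]$.
\end{lemma}

\begin{proof}
We use induction on $d$, the case $d=0$ being trivial. Write $t=(t',t_d)$. Raising to a nonzero power is a homeomorphism of $[0,\infty]$, and we are free to enlarge $F$. So we may assume that the members of $F$ involving $t_d$ are
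\[
u_j=a_j(t')\,t_d\qquad(1\leq j\leq N),
\]
with $N\geq1$. Let $h'$ be the homeomorphism given by induction for the other members of $F$ together with all the ratios $u_i/u_j=a_i/a_j$. Define $h(s',s_d)=(t',t_d)$ by
\begin{equation}\label{monotone}
t'=h'(s'),\qquad \frac1N\sum_{j=1}^N\frac{u_j}{1+u_j}=s_d .
\end{equation}
The average on the left is continuous in $t$ and increases strictly from $0$ to $1$ as $t_d$ runs over $\R_{>0}$. So $h$ is well defined and is a homeomorphism.

Since $[0,\infty]^N$ is compact, it remains to show that $(u_1,\dots,u_N)\circ h$ cannot have two different subsequential limits $y$ and $z$ at a point $(s',s_d)$ of the closed cube. Both would satisfy the second equation in \eqref{monotone}, where an infinite $u_j$ contributes the term $1$. Hence $y_i<z_i$ and $y_j>z_j$ for some $i$ and $j$. Then neither $y_i/y_j$ nor $z_i/z_j$ has the form $0/0$ or $\infty/\infty$, and $y_i/y_j<z_i/z_j$. But both ratios equal the limit of $(a_i/a_j)\circ h'$ at $s'$, a contradiction.
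\end{proof}

\begin{proposition}\label{attach}
For each $d$-dimensional cell $C$ there is a continuous map $\Phi_C:[0,1]^d\to\overline C$ which takes the open cube homeomorphically onto $C$, and the boundary of the cube into $\overline C\setminus C$.
\end{proposition}

\begin{proof}
Take $p(t)$ from Proposition~\ref{param}, and write $|p(t)|=\sum_{m\in M}c_mt^m$ with all $c_m>0$. As there is no cancellation, each normalized coordinate $p_I(t)/|p(t)|$ is a linear combination of the functions
\[
\frac{t^m}{|p(t)|}=\Bigl(\sum_{l\in M}c_l\,t^{l-m}\Bigr)^{-1}\qquad(m\in M).
\]
Apply Lemma~\ref{cube} to the monomials $t^{l-m}$. After composing with $h$, the sum in parentheses extends continuously to the closed cube with values in $[c_m,\infty]$, so its reciprocal extends with finite values. Thus $p\circ h$ extends to a continuous map $\Phi_C$ into $\overline C$.

For the last assertion we argue as in \cite{RW1}. Let interior points $s_\nu$ converge to a point $s$ with $\Phi_C(s)\in C$. Applying the continuous map $(p\circ h)^{-1}$ to $\Phi_C(s_\nu)\to\Phi_C(s)$ shows that $s_\nu$ converges in the open cube. So $s$ is interior.
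\end{proof}

\begin{example}
The open triangle in $(Gr_{1,3})_{\geq0}$ is parameterized by $(1,t_1,t_1t_2)$, which has no limit as $(t_1,t_2)\to(0,\infty)$. For $F=\{t_1,t_2,t_1t_2\}$ we may take
\[
s_1=\frac{t_1}{1+t_1},\qquad s_2=\frac12\Bigl(\frac{t_2}{1+t_2}+\frac{t_1t_2}{1+t_1t_2}\Bigr).
\]
On the side $s_1=0$ of the square, the half $s_2\leq\frac12$ goes to the vertex $(1,0,0)$, while the other half traces out the edge $(2-2s_2,\,0,\,2s_2-1)$.
\end{example}

\section{Deletion, contraction, and closures of cells}\label{Closures}

For cells $C$ and $D$, write $D\preceq C$ if either $D=C$, or $D\subseteq\overline C$ and $\dim D<\dim C$. This relation is transitive.

Fix $i$, and for any cell $D$ put $D^+=\{x_i(t)q\mid q\in D,\ t>0\}$. This agrees with the notation of Lemma~\ref{pairs} when $E_i\neq0$ on $D$, and otherwise $D^+=D$. So $D^+$ is always a cell, of dimension at most $\dim D+1$. If $C$ and $i$ are as in Lemma~\ref{exists}, then
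\begin{equation}\label{lift}
D\preceq C^-\quad\Longrightarrow\quad D\preceq C\ \text{ and }\ D^+\preceq C .
\end{equation}
Indeed, $x_i(t)\overline{C^-}\subseteq\overline C$ for all $t\geq0$ by continuity, and $\dim D<\dim C$. Moreover $\dim D^+<\dim C$ unless $D=C^-$, in which case $D^+=C$.

The {\it deletion} $\lambda_j$ is the linear projection which sets $p_I$ to zero whenever $j\in I$, and the {\it contraction} $\kappa_j$ is the one which sets $p_I$ to zero whenever $j\notin I$. They fix precisely the points with loop $j$ and with coloop $j$, respectively.

\begin{lemma}\label{minors}
Let $\pi$ be $\lambda_j$ or $\kappa_j$, and let $C$ be a cell on which $\pi\neq0$. Then $\pi C$ is a cell, $\pi C\preceq C$, and $\overline{\pi C}=\{q\in\overline C\mid\pi q=q\}$.
\end{lemma}

\begin{proof}
The last assertion follows from $\pi C\subseteq\overline C$ and the continuity of $\pi$ where it is nonzero. We prove the other two by induction. If $j$ is a loop or coloop of $C$, then $\pi$ is the identity on $C$. If another index is a loop or coloop, erase it.

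Otherwise rotate so that $\pi$ is $\lambda_n$ or $\kappa_1$, and then choose $i<n$ by Lemma~\ref{exists}. We have $\lambda_nE_{n-1}=0$ and $\kappa_1E_1=0$, and in all other cases $\pi$ commutes with $E_i$. So $\pi x_i(t)$ equals either $\pi$ or $x_i(t)\pi$. It follows that $\pi\neq0$ on $C^-$, and that $\pi C$ is either $\pi C^-$ or $(\pi C^-)^+$. By induction $\pi C^-$ is a cell with $\pi C^-\preceq C^-$, and \eqref{lift} finishes the proof.
\end{proof}

To see what happens to a bridge as $t\to\infty$, we use the continuous function $\eps_i(p)=|E_ip|/|p|$ on $\Grn$. Since $E_i^2=0$,
\begin{equation}\label{bound}
\eps_i(x_i(t)p)=\frac{|E_ip|}{|p|+t\,|E_ip|}\leq\frac1t\qquad(t>0).
\end{equation}

\begin{proposition}\label{closure}
For every cell $C$, each point $q\in\overline C$ lies in a cell $D\preceq C$. Thus $\overline C\setminus C$ is a union of cells of dimension less than $\dim C$.
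\end{proposition}

\begin{proof}
By erasing and induction, we may assume that $C$ has no loops or coloops.

Suppose that $q$ has a loop or coloop, so that $\pi q=q$ for some deletion or contraction $\pi$. Then $\pi\neq0$ on $C$, and Lemma~\ref{minors} gives $q\in\overline{\pi C}$. The cell $\pi C$ has fewer bases than $C$, so by induction $q$ lies in a cell $D\preceq\pi C\preceq C$.

Suppose that $q$ has neither. Choose $i$ by Lemma~\ref{exists}, and write $q=\lim x_i(t_\nu)q_\nu$ with $q_\nu\in C^-$ and $t_\nu>0$. By \eqref{fixed} we have $\eps_i(q)>0$, so the $t_\nu$ are bounded by \eqref{bound}. Passing to a subsequence gives $q=x_i(t)q'$ with $t\geq0$ and $q'\in\overline{C^-}$. By induction $q'$ lies in a cell $D\preceq C^-$. Then $q$ lies in $D$ or in $D^+$, and \eqref{lift} applies.
\end{proof}

\section{The CW structure of $\Grn$}\label{CW}

A decomposition of a space into finitely many cells is a {\it finite CW complex} if, for each $d\geq0$, the union $X_d$ of the cells of dimension at most $d$ is obtained from $X_{d-1}$ by gluing on closed $d$-balls along continuous maps of their boundaries, the interiors of the balls becoming the $d$-dimensional cells. Here $X_{-1}$ is empty. We can now prove the main theorem of \cite{PSW}.

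\begin{theorem}\label{main}
For all $0\leq k\leq n$, the cells of $\Grn$ form a finite CW complex, in which the closure of each cell is a subcomplex.
\end{theorem}

\begin{proof}
There are finitely many cells. By Proposition~\ref{closure}, the closure of each is a union of cells, and each $X_d$ is compact. By Propositions~\ref{attach} and~\ref{closure}, the map $\Phi_C$ of a $d$-dimensional cell $C$ takes the interior of the closed ball $[0,1]^d$ homeomorphically onto $C$, and its boundary into $X_{d-1}$. The resulting map
\[
X_{d-1}\sqcup\bigsqcup_{\dim C=d}[0,1]^d\longrightarrow X_d
\]
is a continuous surjection of compact Hausdorff spaces, hence a quotient map. The only identifications it makes come from gluing boundary points of the cubes to their images in $X_{d-1}$.
\end{proof}

The bound \eqref{bound} also determines the homotopy type of the closures, first found in \cite{RW2}. We use the standard fact that if $Z$ is a contractible subcomplex of a CW complex $Y$, then $Y\to Y/Z$ is a homotopy equivalence \cite[Proposition 0.17]{Hatcher}.

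\begin{corollary}\label{contractible}
For every cell $C$ of $\Grn$, the closure $\overline C$ is contractible. In particular its Euler characteristic is $1$.
\end{corollary}

\begin{proof}
By erasing and induction, we may assume that $C$ has no loops or coloops. Choose $i$ by Lemma~\ref{exists}, and let $Z$ be the zero set of $\eps_i$ in $\overline C$. Since $C=C^+$ and $E_i\neq0$ on $C^-$, some basis of $C$ contains $i+1$ but not $i$. So \eqref{fixed} and Lemma~\ref{minors} give
\[
Z=A\cup B,\qquad A=\overline{\lambda_iC},\quad B=\overline{\kappa_{i+1}C},\quad A\cap B=\overline{\kappa_{i+1}\lambda_iC}.
\]
These three closures are contractible subcomplexes by induction. Hence $Z\simeq Z/B=A/(A\cap B)\simeq A$ is contractible, and $\overline C\simeq\overline C/Z$.

The maps $x_i(t)$, for $t\geq0$, preserve $\overline C$ and fix $Z$ pointwise. By \eqref{bound} and compactness, any neighborhood of $Z$ contains $x_i(t)\overline C$ for all large $t$. These maps therefore induce a homotopy of $\overline C/Z$, parameterized by $t\in[0,\infty]$, from the identity to a constant map.
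\end{proof}

\begin{example}
The space $(Gr_{2,4})_{\geq0}$ has $6,12,10,4,1$ cells of dimensions $0,\dots,4$. For the top cell we get $i=2$, and $Z$ consists of two triangles sharing an edge. The other $22$ cells form $11$ pairs as in Lemma~\ref{pairs}, in accordance with
\[
6+12z+10z^2+4z^3+z^4=(4+5z+2z^2)+(1+z)(2+5z+3z^2+z^3).
\]
\end{example}

\begin{thebibliography}{99}

\bibitem{ARW} F. Ardila, F. Rinc\'on and L. Williams, Positroids and non-crossing partitions, Trans. Amer. Math. Soc. 368 (2016); arXiv:1308.2698.

\bibitem{ABCGPT} N. Arkani-Hamed, J. Bourjaily, F. Cachazo, A. Goncharov, A. Postnikov and J. Trnka, {\it Grassmannian geometry of scattering amplitudes}, Cambridge University Press, 2016.

\bibitem{BH} H. Bao and X. He, Product structure and regularity theorem for totally nonnegative flag varieties, Invent. Math. 237 (2024).

\bibitem{BGV} S. Basu, A. Gabrielov and N. Vorobjov, Toric cubes are closed balls, arXiv:1202.5572.

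\bibitem{CEH} C. Chang, P. Enugandla and J. Hlavinka, Fence complexes and toric degenerations of positroid varieties, arXiv:2606.12815.

\bibitem{Fluegemann} J. Fluegemann, Smooth points on positroid varieties, arXiv:2407.21116.

\bibitem{GKL} P. Galashin, S. N. Karp and T. Lam, Regularity theorem for totally nonnegative flag varieties, J. Amer. Math. Soc. 35 (2022); arXiv:1904.00527.

\bibitem{Hatcher} A. Hatcher, {\it Algebraic topology}, Cambridge University Press, 2002.

\bibitem{KLS} A. Knutson, T. Lam and D. Speyer, Positroid varieties: juggling and geometry, Compos. Math. 149 (2013).

\bibitem{Lam} T. Lam, Totally nonnegative Grassmannian and Grassmann polytopes, in {\it Current developments in mathematics 2014}, International Press, 2016; arXiv:1506.00603.

\bibitem{Lusztig} G. Lusztig, Total positivity in reductive groups, in {\it Lie theory and geometry}, Progr. Math. 123, Birkh\"auser, 1994.

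\bibitem{Postnikov} A. Postnikov, Total positivity, Grassmannians, and networks, arXiv:math/0609764.

\bibitem{PSW} A. Postnikov, D. Speyer and L. Williams, Matching polytopes, toric geometry, and the totally non-negative Grassmannian, J. Algebraic Combin. 30 (2009); arXiv:0706.2501.

\bibitem{Rietsch1} K. Rietsch, An algebraic cell decomposition of the nonnegative part of a flag variety, J. Algebra 213 (1999).

\bibitem{Rietsch2} K. Rietsch, Closure relations for totally nonnegative cells in $G/P$, Math. Res. Lett. 13 (2006); arXiv:math/0509137.

\bibitem{RW1} K. Rietsch and L. Williams, The totally nonnegative part of $G/P$ is a CW complex, Transform. Groups 13 (2008); arXiv:0802.0889.

\bibitem{RW2} K. Rietsch and L. Williams, Discrete Morse theory for totally non-negative flag varieties, Adv. Math. 223 (2010); arXiv:0810.4314.

\bibitem{Talaska} K. Talaska, A formula for Pl\"ucker coordinates associated with a planar network, Int. Math. Res. Not. (2008).

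\bibitem{Whitney} A. M. Whitney, A reduction theorem for totally positive matrices, J. Analyse Math. 2 (1952).

\bibitem{Williams} L. Williams, Shelling totally nonnegative flag varieties, J. Reine Angew. Math. 609 (2007); arXiv:math/0509129.

\end{thebibliography}

\end{document}
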